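\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\toba}{\mathscr B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ss}{\mathcal S}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\FC}{\operatorname{FC}}
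\newcommand{\car}{\operatorname{char}}
\newcommand{\GK}{\operatorname{GK-dim}}

\begin{document}
\title[Group-likes of Noetherian pointed Hopf algebras]
{The Dixmier-Moeglin equivalence and the group-likes of a Noetherian pointed Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Noetherian pointed Hopf algebra whose group of group-likes $G$ is polycyclic-by-finite.
We prove that the weight of every non-trivial skew-primitive element of $H$ has finitely many conjugates in $G$.
In characteristic zero we deduce that if $H$ satisfies the Dixmier-Moeglin equivalence, then $G$ is nilpotent-by-finite.
This is one of the implications in a conjecture of Brown and Stafford.
No assumption is made on the braiding or on the diagram of $H$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
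Fix a field $\ku$. A prime ideal $P$ of a Noetherian algebra $A$ is \emph{rational} if the center of the Goldie quotient ring of $A/P$ is algebraic over $\ku$. It is \emph{locally closed} if it differs from the intersection of the primes that properly contain it. The algebra $A$ satisfies the \emph{Dixmier-Moeglin equivalence} if the rational, the locally closed and the primitive ideals are the same. Enveloping algebras of finite-dimensional complex Lie algebras have this property, while Lorenz \cite{Lo} found a polycyclic group whose group algebra does not. For pointed Hopf algebras, the following criterion has been proposed.

\begin{conjecture}\label{conj:BS} \cite{BS}, see also \cite[Conjecture 1]{AHV}.
Let $H$ be a Noetherian pointed Hopf algebra over an algebraically closed field of characteristic $0$. The following are equivalent:
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
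\item\label{it:GK} $\GK H<\infty$;
\item\label{it:DME} $H$ satisfies the Dixmier-Moeglin equivalence;
\item\label{it:nil} the group $G(H)$ of group-likes is nilpotent-by-finite.
\end{enumerate}
\end{conjecture}

Gromov's theorem gives \ref{it:GK}$\Rightarrow$\ref{it:nil}. Bell and Leung \cite{BL} proved \ref{it:GK}$\Rightarrow$\ref{it:DME} for cocommutative $H$. Bell, Brown and Stafford \cite{BBS} proved the Conjecture for group algebras of polycyclic-by-finite groups and for certain cocommutative Hopf algebras. Andruskiewitsch, Heckenberger and Vendramin \cite{AHV} related \ref{it:nil}$\Rightarrow$\ref{it:GK} to questions on post-Nichols algebras, assuming that the graded Hopf algebra $\gr H$ of the coradical filtration is Noetherian.

\medbreak
This paper is about \ref{it:DME}$\Rightarrow$\ref{it:nil}. If $H$ is Noetherian and pointed, then $\ku G(H)$ is Noetherian, and a classical conjecture predicts that $G(H)$ is polycyclic-by-finite. This is known when $G(H)$ is solvable-by-finite or linear. We take it as a hypothesis, as is done for group algebras in \cite{BBS}.

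The Dixmier-Moeglin equivalence passes to quotients. But $\ku G(H)$ is a subalgebra of $H$ and in general not a quotient, because of relations like $EF-FE=K-K^{-1}$. To get a group algebra as a quotient, one divides $G(H)$ by the subgroup generated by the support of the infinitesimal braiding $V$. So we have to answer:

\begin{enumerate}[leftmargin=*,label=\rm{(\Alph*)}]
\item\label{it:QA} How large can the subgroup generated by the support of $V$ be?
\end{enumerate}

If $\gr H$ is Noetherian, then $\dim V<\infty$ and the support is a union of finite conjugacy classes. It is not known, however, whether $\dim V<\infty$ follows from $H$ being Noetherian in characteristic $0$. For enveloping algebras this is the conjecture of Sierra and Walton \cite{SW}. Thus we must allow $V$ to be infinite-dimensional, and we cannot use a chain condition on $\gr H$.

\subsection{The main results}
Let $H$ be a Noetherian pointed Hopf algebra such that $G=G(H)$ is polycyclic-by-finite.

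\subsubsection{The Dixmier-Moeglin equivalence}

\begin{theorem}\label{thm:DME}
Assume that $\car\ku=0$. If $G$ is not nilpotent-by-finite, then $H$ has a rational prime ideal that is not locally closed. Hence \ref{it:DME} implies \ref{it:nil} in Conjecture \ref{conj:BS} whenever $G(H)$ is polycyclic-by-finite.
\end{theorem}

The proof is in Section \ref{sec:DME}. We do not prove the remaining implications; see Section \ref{sec:open}.

\subsubsection{The support of the infinitesimal braiding}
Theorem \ref{thm:DME} rests on the following answer to \ref{it:QA}, valid over any field. Let $\FC(G)$ be the subgroup of elements of $G$ with finitely many conjugates. Set
\begin{align}\label{eq:S}
S&=\{g\in G: \Delta(x)=x\ot1+g\ot x \text{ for some } x\in H\setminus\ku G\}, & N&=\langle S\rangle.
\end{align}

\begin{theorem}\label{thm:FC}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{it:FC-a} The normal subgroup $N$ is contained in $\FC(G)$.
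\item\label{it:FC-b} There is a surjective algebra map $H\to\ku[G/\FC(G)]$.
\item\label{it:FC-c} If $\FC(G)$ is trivial, then $H$ is the smash product of a connected Hopf algebra with $\ku G$.
\end{enumerate}
\end{theorem}

This is proved in \S\ref{subsec:proof}. We look for a property of a Nichols algebra $\toba$ that prevents \emph{every} Hopf algebra with that infinitesimal braiding from being Noetherian. The existence of an injective map $\toba^a\to\toba^b$ with $a>b$, given by a matrix of elements of degree one, is such a property (Proposition \ref{prop:noeth}). In Section \ref{sec:families} we construct such maps for three families of conjugacy classes. In two of them the Nichols algebra is a free product. The third consists of the rotations of a lattice, and we do not know the relations of its Nichols algebras. There we adjoin an auxiliary Yetter-Drinfeld module that depends on a transcendental parameter, chosen so that the relevant primitive elements occur in one degree only. In Section \ref{sec:support} we show that $N$ is finite-by-abelian once these families are excluded, and we finish with a convexity argument.

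\section{Preliminaries}

\subsection{Conventions}
We denote the antipode of a Hopf algebra by $\Ss$. It is bijective for pointed Hopf algebras, so these are left Noetherian if and only if they are right Noetherian. Our references are \cite{HS} for Nichols algebras, and \cite{Ro,Se} for polycyclic and nilpotent groups.

An $a\times b$ matrix $\alpha$ with entries in a ring $A$ is \emph{injective over $A$} if the map of left modules $A^a\to A^b$, $v\mapsto v\alpha$, is injective. If $A\ne0$ is left Noetherian, this forces $a\le b$, since otherwise $A^b$ would contain an infinite direct sum of copies of $A$. For the use of this condition on group rings see \cite{Ba,KL}.

\subsection{Yetter-Drinfeld modules and Nichols algebras}
A Yetter-Drinfeld module over a group $\Gamma$ is a $\Gamma$-module $X=\bigoplus_{s\in\Gamma}X_s$ with $f\cdot X_s=X_{fsf^{-1}}$. The elements of $X_s$ have \emph{weight} $s$, and $\supp X=\{s: X_s\ne0\}$. The braiding and the twist are given by
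\begin{align*}
c(x\ot y)&=s\cdot y\ot x, & \Theta(x)&=s\cdot x, & x&\in X_s.
\end{align*}
The twist is a natural automorphism and
\begin{align}\label{eq:balance}
\Theta_{X\ot Y}=c_{Y,X}\,c_{X,Y}\,(\Theta_X\ot\Theta_Y).
\end{align}
By a \emph{braided submodule} of $X$ we mean a graded subspace that is stable under the subgroup generated by its support. It is a Yetter-Drinfeld module over that subgroup.

The Nichols algebra $\toba(X)=T(X)/\cJ(X)$ depends only on the braiding of $X$. In degree $n$, the ideal $\cJ(X)$ is the kernel of the quantum symmetrizer, which therefore induces an embedding of Yetter-Drinfeld modules
\begin{align}\label{eq:symm}
\toba^n(X)\hookrightarrow X^{\ot n}.
\end{align}

\subsection{Pointed Hopf algebras}
Let $L$ be a pointed Hopf algebra with coradical filtration $(L_n)_{n\ge0}$. Then $\gr L\simeq R\#\ku G(L)$. The Yetter-Drinfeld module $V=R^1\subset L_1/L_0$ is the infinitesimal braiding of $L$. Its support is the set defined as in \eqref{eq:S}. A braided submodule $X\subset V$ generates a subalgebra of $R$ isomorphic to $\toba(X)$. We need two classical results.

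\begin{theorem}\label{thm:radford} \cite{Ra}
A pointed Hopf algebra is a free left and right module over each of its Hopf subalgebras. \qed
\end{theorem}

By faithful flatness, a Hopf subalgebra $L'$ is then recovered from the left ideal $LL'^+$, as the space of coinvariants of $L\to L/LL'^+$ \cite{Ta}. So a Noetherian pointed Hopf algebra satisfies the ascending chain condition on Hopf subalgebras.

\begin{theorem}\label{thm:montgomery} \cite[Theorem 3.2]{Mo}
Let $L_{(1)}$ be the indecomposable component of the coalgebra $L$ that contains $1$. It is a Hopf subalgebra, its group of group-likes is the normal subgroup $N=\langle\supp V\rangle$, and $L=\bigoplus_{gN\in G(L)/N}L_{(1)}g$ is a crossed product of $L_{(1)}$ with $G(L)/N$. \qed
\end{theorem}

\subsection{The twist of a primitive element}
The next fact is well known, cf. \cite[\S2]{Xi}. We use it in the way the Casimir operator is used in \cite{GK}, to restrict the degrees of defining relations.

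\begin{lemma}\label{lem:twist}
Let $R$ be a connected graded Hopf algebra in the category of Yetter-Drinfeld modules over $\Gamma$, generated by a Yetter-Drinfeld submodule $Y$ of primitive elements. Then $\Theta_Y$ extends to an algebra automorphism $\sigma$ of $R$, and $t\cdot r=\sigma(r)$ for every primitive $r\in R$ of weight $t$.
\end{lemma}

\begin{proof}
In $R\#\ku\Gamma$ we have $\Delta(r)=r\ot1+t\ot r$. Hence $\Ss(r)=-t^{-1}r$ and $\Ss^2(r)=t^{-1}rt$. This applies in particular to the homogeneous elements of $Y$. Take for $\sigma$ the restriction of $\Ss^{-2}$.
\end{proof}

\subsection{Expansive modules}

\begin{definition}
A Yetter-Drinfeld module $X$ is \emph{expansive} if for some $a>b$ there is an $a\times b$ matrix with entries in $X$ that is injective over $\toba(X)$.
\end{definition}

The Nichols algebra of a braided space of primitive elements bounds from below the Gelfand-Kirillov dimension of the ambient Hopf algebra, see e.g. \cite[Lemma 2.8]{ASa}. The same passage to the coradical filtration works for injective matrices.

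\begin{lemma}\label{lem:lift}
Let $L$ be a pointed Hopf algebra and let $X$ be a braided submodule of its infinitesimal braiding. Let $\alpha$ be a matrix with entries in $X$ that is injective over $\toba(X)$. Then any matrix $\widetilde\alpha$ with entries in $L_1$ that reduces to $\alpha$ modulo $L_0$ is injective over $L$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:radford}, $\gr L$ is a free right module over $\toba(X)\#\ku\langle\supp X\rangle$, hence over $\toba(X)$. So $\alpha$ is injective over $\gr L$. Given $0\ne v\in L^a$, let $n$ be minimal with $v\in L_n^a$, and let $\overline v\neq0$ be its class modulo $L_{n-1}^a$. The class of $v\widetilde\alpha$ modulo $L_n^b$ is $\overline v\alpha\ne0$.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $X'$ be a Yetter-Drinfeld submodule of $X$. If $X/X'$ is expansive, then so is $X$.
\end{lemma}

\begin{proof}
Let $\overline\alpha$ be a matrix with entries in $X/X'$ that is injective over $\toba(X/X')$, and lift it to a matrix $\alpha$ with entries in $X$. The ideal $I$ of $\toba(X)$ generated by $X'$ is a Hopf ideal and a Yetter-Drinfeld submodule. Hence $R=\bigoplus_n I^n/I^{n+1}$ is a connected graded braided Hopf algebra, and $X/X'\subset\toba(X)/I$ consists of primitive elements. By Lemma \ref{lem:lift} for the bosonization of $R$, the matrix $\overline\alpha$ is injective over $R$.

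Let $0\ne v\in\toba(X)^a$. As $\bigcap_nI^n=0$, there is a largest $n$ such that the entries of $v$ lie in $I^n$. The class of $v\alpha$ modulo $I^{n+1}$ is $\overline v\,\overline\alpha\ne0$.
\end{proof}

\begin{prop}\label{prop:noeth}
Let $H$ be a Noetherian pointed Hopf algebra with infinitesimal braiding $V$, and let $K$ be a field extension of $\ku$. Then no braided submodule of $V\ot K$ is expansive.
\end{prop}

\begin{proof}
The Hopf algebra $H\ot K$ over $K$ is pointed, with infinitesimal braiding $V\ot K$. If the claim fails, Lemma \ref{lem:lift} gives an $a\times b$ matrix, $a>b$, that is injective over $H\ot K$. Its entries lie in $H\ot K'$ for some finitely generated subextension $K'$, and it is injective over this subring. But $H\ot K'$ is Noetherian, being a central localization of a quotient of a polynomial ring over $H$.
\end{proof}

\section{Three families of expansive modules}\label{sec:families}

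\subsection{Free products}
Let $X$ be a Yetter-Drinfeld module over $\Gamma$. Let $\supp X=\bigsqcup_{i\in I}C_i$ be a partition into \emph{blocks} that are permuted by $\Gamma$. Each $s\in C_i$ fixes itself and so stabilizes $C_i$. Therefore $X_i=\bigoplus_{s\in C_i}X_s$ is a braided submodule. Consider the condition
\begin{equation}\label{eq:free}
\parbox{0.82\textwidth}{if $s_1,\dots,s_n\in\supp X$ are not all in the same block, then no positive power of $s_1\cdots s_n$ commutes with all the $s_j$.}
\end{equation}

\begin{lemma}\label{lem:free}
Assume \eqref{eq:free}.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{it:free-a} $\toba(X)$ is the free product of the algebras $\toba(X_i)$, $i\in I$.
\item\label{it:free-b} If $I=I_1\sqcup I_2$ and $\dim\bigoplus_{i\in I_\nu}X_i\ge2$ for $\nu=1,2$, then $X$ is expansive.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:free-a} The free product $R=T(X)/\langle\cJ(X_i):i\in I\rangle$ is a graded Hopf algebra in the category of Yetter-Drinfeld modules over $\Gamma$. Suppose that $R\to\toba(X)$ is not injective. Take $r\ne0$ in the kernel, of minimal degree $n$ and of some weight $t$. Then $r$ is primitive, so $t\cdot r=\sigma(r)$ by Lemma \ref{lem:twist}.

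Write $R^n=R'\oplus R''$, where $R'=\bigoplus_i\toba^n(X_i)$ and $R''$ is the direct sum of the spaces
\begin{align*}
\toba^{n_1}(X_{i_1})\ot\dots\ot\toba^{n_l}(X_{i_l}), && l\ge2,\quad n_j>0,\quad i_j\ne i_{j+1}.
\end{align*}
Both summands are stable under $\Gamma$ and $\sigma$. The maps \eqref{eq:symm} embed $R''$ in $X^{\ot n}$, and $\sigma$ corresponds to $\Theta_X^{\ot n}$. The latter acts bijectively on each $X_{s_1}\ot\dots\ot X_{s_n}$. Consider the finite set of tuples $(s_1,\dots,s_n)$ that occur in the component of $r$ in $R''$. Since $t\cdot r=\sigma(r)$, this set is stable under conjugation by $t$, so a positive power of $t$ fixes all its members. Each of these tuples has product $t$ and meets two blocks. By \eqref{eq:free} the set is empty, that is, $r\in R'$. But $R'$ embeds in $\toba(X)$, because the quantum symmetrizer preserves each $X_i^{\ot n}$. This is a contradiction.

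\ref{it:free-b} By \ref{it:free-a}, $B=\toba(X)$ is a free product $B_1*B_2$, where $B_\nu$ is generated by the $X_i$ with $i\in I_\nu$. Thus $B$ is a free right $B_\nu$-module and $B^+=BB_1^+\oplus BB_2^+$. Choose linearly independent $x_\nu,x'_\nu\in B_\nu$ of degree one. Suppose that
\[
b(x_1+x_2)+b'(x'_1+x'_2)=0.
\]
Then $bx_\nu+b'x'_\nu=0$ for $\nu=1,2$. Expand $b$ and $b'$ in a basis of $B$ over $B_\nu$. By the independence of $x_\nu,x'_\nu$, the coefficients have no constant term. Hence $b,b'\in BB_1^+\cap BB_2^+=0$, and we have an injective $2\times1$ matrix.
\end{proof}

In the rest of this section, $V$ is a Yetter-Drinfeld module over a group $G$.

\subsection{Nilpotent pairs}

\begin{prop}\label{prop:nilpotent}
Let $g,h\in\supp V$. Assume that $\Gamma=\langle g,h\rangle$ has a quotient $\overline\Gamma$ that is torsion-free, nilpotent and not abelian. Then $V$ has an expansive braided submodule.
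\end{prop}

\begin{proof}
A subgroup of $\overline\Gamma$ has finite index as soon as its image in the abelianization does. Also, $\overline\Gamma$ has no abelian subgroup of finite index. It follows that the abelianization is $\Z^2$, with basis the images of $g$ and $h$, and that two elements with linearly independent images in $\Z^2$ never commute.

Let $C_1$ and $C_2$ be the conjugacy classes of $g$ and $h$ in $\Gamma$. They are disjoint, and each has at least two elements. A product $t$ of elements taken from both classes has image $(a,b)\in\Z^2$ with $a,b>0$. So no positive power of $t$ commutes with an element of $C_1$. Now apply Lemma \ref{lem:free} to $X=\bigoplus_{s\in C_1\sqcup C_2}V_s$.
\end{proof}

\subsection{Affine pairs}\label{subsec:affine}

\begin{definition}\label{def:affine}
An \emph{affine pair} $(A,g)$ in $G$ consists of an element $g$ and a finitely generated subgroup $A$ normalized by $g$, such that $A$ has a central subgroup $Z$ with the following properties:
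\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item $g$ centralizes $Z$, and $P=A/Z$ is free abelian;
\item $g$ acts irreducibly and non-trivially on $P\ot\Q$;
\item if $g$ acts on $P$ with finite order $m$, then $g^m$ centralizes $A$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:affine}
Let $(A,g)$ be an affine pair with $g\in\supp V$. Then $V\ot K$ has an expansive braided submodule for some field extension $K$ of $\ku$.
\end{prop}

The proof occupies the rest of the section. Let $\Gamma=A\rtimes\langle\gamma\rangle$, where $\gamma$ has infinite order and acts on $A$ as $g$ does. Define $\deg\colon\Gamma\to\Z$ by $\deg(a\gamma^n)=n$. Write $P$ additively, and let $\overline a\in P$ be the class of $a\in A$.

Since $g$ fixes no non-zero element of $P$, the centralizer of $\gamma$ is $Z\times\langle\gamma\rangle$. Hence $a\gamma a^{-1}\mapsto\overline a$ identifies the conjugacy class $C$ of $\gamma$ with $P$. Under this identification, conjugation by $a\gamma^n$ becomes
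\begin{align}\label{eq:affine}
p\longmapsto\overline a+g^np.
\end{align}
The homomorphism $\Gamma\to G$, $a\gamma^n\mapsto ag^n$, maps $C$ bijectively onto the set of $A$-conjugates of $g$. So the braided submodule $V'=\sum_{a\in A}V_{aga^{-1}}$ is a Yetter-Drinfeld module over $\Gamma$, with support $C$ and with the same braiding. It is induced from the $Z\times\langle\gamma\rangle$-module $V_g$.

\subsubsection{Infinite order}
Assume that $g$ has infinite order on $P$. By irreducibility, no eigenvalue of $g$ is a root of unity. By \eqref{eq:affine}, an element of positive degree then commutes with at most one element of $C$. Thus \eqref{eq:free} holds for the partition of $C$ into singletons, and $V'$ is expansive by Lemma \ref{lem:free}.

\subsubsection{Finite order}
Assume that $g$ has order $m\ge2$ on $P$. Its eigenvalues are then primitive $m$-th roots of unity, and $E=Z\times\langle\gamma^m\rangle$ is central in $\Gamma$. If $m\nmid k$, then $1+g^k+\dots+g^{(m-1)k}=0$ on $P$. Therefore
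\begin{align}\label{eq:power}
t^m\in\gamma^{mk}Z \qquad\text{whenever } \deg t=k \text{ and } m\nmid k.
\end{align}

Let $K_0$ be an algebraic closure of $\ku$ and let $K=K_0(\lambda)$, with $\lambda$ an indeterminate. The group $Z\times\langle\gamma\rangle$ is finitely generated and abelian. So $V_g\ot K_0$ has a one-dimensional subquotient, given by a character $\psi$ with values in $K_0^\times$. Put $q=\psi(\gamma)$.

From now on we work over $K$. Let $X$ be the Yetter-Drinfeld module over $\Gamma$ with support $C$ induced from $\psi$. It has a basis $(x_s)_{s\in C}$ with $x_s$ of weight $s$, and $\Theta_X=q$. Since $X$ is a subquotient of $V'\ot K$, by Lemma \ref{lem:quotient} it is enough to prove that $X$ is expansive. Write $B=\toba(X)$.

\medbreak
We now introduce the auxiliary module. Fix $u\in A\setminus Z$. The subgroup $D=\langle u\rangle\times Z\times\langle\gamma^m\rangle$ has a character $\rho$ given by
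\begin{align*}
\rho(u)&=\lambda, & \rho(\gamma^m)&=\lambda^m, & \rho(z)&=\psi(z)^{-1},\quad z\in Z.
\end{align*}
Let $U=K\Gamma\ot_{KD}K_\rho$, where $e_f=f\ot1$ has weight $fuf^{-1}$. This is a Yetter-Drinfeld module with $\Theta_U=\lambda$. The $e_f$ form a basis when $f$ runs over representatives of $\Gamma/D$. On a tensor product of $k$ copies of $X$ and one copy of $U$, all weights have degree $k$, and
\begin{align}\label{eq:central}
\gamma^{mj}z\in E \quad\text{acts by the scalar}\quad q^{mjk}\,\psi(z)^{k-1}\,\lambda^{mj}.
\end{align}

Let $\Omega=c_{U,X}c_{X,U}$. By \eqref{eq:balance}, $\Omega=(q\lambda)^{-1}\Theta_{X\ot U}$. By \eqref{eq:power} and \eqref{eq:central} with $k=j=1$, we have $\Omega^m=\id$. Put
\begin{align*}
W=\ker(\Omega-\id)\subset X\ot U.
\end{align*}
This is a Yetter-Drinfeld submodule with $\Theta_W=q\lambda$.

\begin{step}\label{step:count}
There are finite-dimensional subspaces $U_0\subset U$ and $W_0\subset W\cap(X\ot U_0)$ such that $\dim W_0>\dim U_0$.
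\end{step}

\begin{proof}
The operator $\Omega$ permutes the lines $Kx_s\ot e_f$ by the rule
\begin{align*}
(s,fD)&\longmapsto(tst^{-1},tfD), & t&=s\,fuf^{-1},
\end{align*}
and it preserves the weight $t$. As $\deg t=1$ and $\deg D=m\Z$, every orbit has exactly $m$ elements. Hence the elements
\[
w(s,f)=\sum_{j=0}^{m-1}\Omega^j(x_s\ot e_f)
\]
of $W$ are non-zero, and those coming from different orbits are linearly independent.

Choose $\Sigma\subset C$ with $|\Sigma|=2m+1$, and let
\[
\cE=\{(s\,\gamma^iu\gamma^{-i})^j: s\in\Sigma,\ 0\le i,j<m\}.
\]
Modulo $Z$, every conjugate of $u$ equals some $\gamma^iu\gamma^{-i}$ with $0\le i<m$. Also $E$ acts trivially on $\Gamma/D$. Thus for $s\in\Sigma$, the cosets that occur in $w(s,f)$ belong to $\cE\cdot fD$.

The group $\Gamma/E$ is abelian-by-finite, so the cardinality of $\cE^n\cdot D\subset\Gamma/D$ is bounded by a polynomial in $n$. Hence one of these sets, say $F$, satisfies $|\cE\cdot F|\le2|F|$. Let $U_0$ be spanned by the $e_f$ with $fD\in\cE\cdot F$. Let $W_0$ be spanned by the $w(s,f)$ with $s\in\Sigma$ and $fD\in F$. Then
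\[
\dim W_0\ge\frac{(2m+1)|F|}{m}>2|F|\ge\dim U_0. \qedhere
\]
\end{proof}

For a Yetter-Drinfeld module $Y$ over $\Gamma$, consider the braided Hopf algebra
\[
B\langle Y\rangle=T(X\oplus Y)/\langle\cJ(X)\rangle=B*T(Y).
\]
It is bigraded by the degrees in $X$ and in $Y$, and
\begin{align}\label{eq:n1}
B\langle Y\rangle^{n,1}\simeq\bigoplus_{i=0}^nB^i\ot Y\ot B^{n-i}.
\end{align}
For $w\in W$, the element $w-c_{X,U}(w)$ of $T^2(X\oplus U)$ is primitive, since its reduced coproduct is $w-\Omega(w)=0$. So there is a morphism of braided Hopf algebras
\begin{align*}
\varphi\colon B\langle W\rangle&\to B\langle U\rangle, & \varphi|_B&=\id, & \varphi(w)&=w-c_{X,U}(w).
\end{align*}
It maps $B\langle W\rangle^{n,1}$ into $B\langle U\rangle^{n+1,1}$.

\begin{step}\label{step:inj}
The map $\varphi$ is injective on $B\langle W\rangle^{n,1}$ for all $n\ge0$.
\end{step}

\begin{proof}
This is clear for $n=0$. Let $n\ge1$ be minimal such that the claim fails. Take $r\ne0$ in $B\langle W\rangle^{n,1}\cap\ker\varphi$, of some weight $t$. The reduced coproduct of $r$ is killed by $\varphi\ot\varphi$, and it belongs to
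\[
\bigoplus_{i=1}^n\big(B^i\ot B\langle W\rangle^{n-i,1}\ \oplus\ B\langle W\rangle^{n-i,1}\ot B^i\big).
\]
By minimality $\varphi\ot\varphi$ is injective on this space, so $r$ is primitive. Put $k=n+1=\deg t$. Lemma \ref{lem:twist} gives
\begin{align}\label{eq:eigen}
t\cdot r=q^k\lambda\,r.
\end{align}
By \eqref{eq:n1}, \eqref{eq:symm} and the inclusion $W\subset X\ot U$, we obtain a non-zero element $r'$ of some $X^{\ot(i+1)}\ot U\ot X^{\ot(n-i)}$ that also satisfies \eqref{eq:eigen}. There are two possibilities.

\smallbreak\noindent
\textbf{Case 1: $m\nmid k$, or $t\in E$.} Here $t^m\in\gamma^{mk}Z$. By \eqref{eq:central}, $t^m$ acts on $r'$ by a scalar in $K_0^\times\lambda^{mk}$. By \eqref{eq:eigen}, this scalar lies in $K_0^\times\lambda^m$. This is impossible, since $k\ge2$ and $\lambda$ is transcendental over $K_0$.

\smallbreak\noindent
\textbf{Case 2: $m\mid k$ and $t\notin E$.} By \eqref{eq:affine}, $t$ acts on $C\simeq P$ as a non-zero translation, so it has no finite orbit. But the set of $s\in C$ such that $x_s$ occurs in the first tensor factor of $r'$ is finite, non-empty and, by \eqref{eq:eigen}, stable under $t$. Again we have a contradiction.
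\end{proof}

\begin{step}
The module $X$ is expansive.
\end{step}

\begin{proof}
For $Y=W$ or $U$, define $\iota_Y\colon B\ot Y\to B\langle Y\rangle$ by $\iota_Y(b\ot y)=(\ad_c b)(y)$, where $\ad_c$ is the braided adjoint action. In terms of \eqref{eq:n1} we have $(\id\ot\id\ot\varepsilon)\iota_Y=\id$, so $\iota_Y$ is injective. Let
\[
\mu\colon B\ot W\subset B\ot X\ot U\to B\ot U
\]
be the multiplication of the first two factors. The map $\varphi$ commutes with $\ad_c b$, and it sends $\sum x\ot e\in W$ to $\sum(\ad_c x)(e)$. Hence $\varphi\,\iota_W=\iota_U\,\mu$, and $\mu$ is injective by Step \ref{step:inj}.

Take bases $(w_i)$ of $W_0$ and $(e_j)$ of $U_0$, and write $w_i=\sum_j\alpha_{ij}\ot e_j$ with $\alpha_{ij}\in X$. The restriction $B\ot W_0\to B\ot U_0$ of $\mu$ is $v\mapsto v\alpha$. So $\alpha$ is injective over $B$, and it has more rows than columns by Step \ref{step:count}.
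\end{proof}

This completes the proof of Proposition \ref{prop:affine}. \qed

\section{The support of the infinitesimal braiding}\label{sec:support}

In this section $H$ is a Noetherian pointed Hopf algebra with infinitesimal braiding $V$, and $G=G(H)$ is polycyclic-by-finite. Recall that $S=\supp V$ and $N=\langle S\rangle$.

\subsection{Reduction to a lattice}
Choose a torsion-free polycyclic normal subgroup $G_0$ of finite index in $G$, and let $F$ be its Fitting subgroup. Then $F$ is torsion-free, nilpotent and normal in $G$, and its centralizer in $G_0$ is its center $Z(F)$. Let $\mathfrak f$ be the rational Lie algebra of $F$, so that $\exp\mathfrak f$ is the Mal'cev completion of $F$ \cite[Chapter 6]{Se}. Conjugation gives a representation $\Ad\colon G\to\operatorname{Aut}\mathfrak f$, whose kernel is the centralizer of $F$.

\begin{lemma}\label{lem:unipotent}
$\Ad g$ is unipotent for every $g\in S$.
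\end{lemma}

\begin{proof}
Suppose not. Let $\mathfrak a\subset\mathfrak f$ be minimal among the $\Ad g$-stable subalgebras on which $\Ad g$ is not unipotent. Write $\mathfrak a=\mathfrak a_1\oplus\mathfrak a'$, where $\Ad g-1$ is nilpotent on $\mathfrak a_1$ and invertible on $\mathfrak a'$. Then $[\mathfrak a_1,\mathfrak a']\subset\mathfrak a'$. Pick a simple $\Q[\Ad g]$-submodule $\mathfrak p\subset\mathfrak a'$. By minimality, $\mathfrak p$ generates $\mathfrak a$, and the proper subalgebra $\mathfrak z=[\mathfrak a,\mathfrak a]$ is contained in $\mathfrak a_1$. Hence
\[
[\mathfrak z,\mathfrak p]\subset\mathfrak a_1\cap\mathfrak a'=0.
\]
So $\mathfrak z=[\mathfrak p,\mathfrak p]$ is central and $\mathfrak a=\mathfrak p\oplus\mathfrak z$. Now $\Ad g$ is semisimple on $\mathfrak p$, hence on $\mathfrak z$. Being also unipotent on $\mathfrak z$, it is the identity there.

Put $A=F\cap\exp\mathfrak a$ and $Z=F\cap\exp\mathfrak z$. The logarithm identifies $A/Z$ with a lattice in $\mathfrak a/\mathfrak z\simeq\mathfrak p$. If $\Ad g^m$ is the identity on $\mathfrak p$, then it is the identity on $\mathfrak a$. Thus $(A,g)$ is an affine pair, contrary to Propositions \ref{prop:affine} and \ref{prop:noeth}.
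\end{proof}

\begin{lemma}\label{lem:lattice}
The elements of finite order of $N$ form a finite subgroup $T$, and $\Lambda=N/T$ is free abelian of finite rank.
\end{lemma}

\begin{proof}
The identity component of the Zariski closure of $\Ad G$ is solvable, and it contains every unipotent element of $\Ad G$. By Lemma \ref{lem:unipotent} and the Lie-Kolchin theorem, $\Ad N$ is unitriangular over $\overline\Q$. This has two consequences. First, $M=N\cap Z(F)$ lies in a term of the upper central series of $N$. Second, $N/M$ is finite-by-nilpotent, because $M$ has finite index in the kernel of $\Ad|_N$.

By theorems of Baer and P.~Hall \cite[\S14.5]{Ro}, a group is finite-by-nilpotent if and only if some term of its upper central series has finite index. So $N$ is finite-by-nilpotent. As $N$ is finitely generated, $T$ is a finite subgroup and $N/T$ is torsion-free nilpotent. By Propositions \ref{prop:nilpotent} and \ref{prop:noeth}, any two elements of $S$ commute modulo $T$. Hence $N/T$ is abelian.
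\end{proof}

\subsection{Chains of Hopf subalgebras}

\begin{lemma}\label{lem:chain}
Let $g_1,g_2,\dots$ be a sequence in $S$. Then for some $n$, the element $g_{n+1}$ is a non-empty product of $N$-conjugates of elements of $\{g_1,\dots,g_n\}$.
\end{lemma}

\begin{proof}
Choose $x_i\in H\setminus\ku G$ with $\Delta(x_i)=x_i\ot1+g_i\ot x_i$. The subalgebras generated by $N$ and $x_1,\dots,x_n$ form an ascending chain of Hopf subalgebras. So for some $n$, the $n$-th of them contains $x_{n+1}$. Filter it by the subcoalgebras $\mathcal F_d$ spanned by the monomials $y_1\cdots y_l\,f$, where $l\le d$, $f\in N$, and each $y_j$ is an $N$-conjugate of one of $x_1,\dots,x_n$. There is $d\ge1$ such that $x_{n+1}\in\mathcal F_d\setminus\mathcal F_{d-1}$.

Let $y=y_1\cdots y_d\,f$, where $\Delta(y_j)=y_j\ot1+s_j\ot y_j$. Then
\[
\Delta(y)\equiv y\ot f+s_1\cdots s_d\,f\ot y \pmod{\mathcal F_{d-1}\ot\mathcal F_{d-1}}.
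\]
Therefore $\Delta$ makes $\mathcal F_d/\mathcal F_{d-1}$ a $\ku N$-bicomodule, that is, an $N\times N$-graded space. It is spanned by elements of degrees $(s_1\cdots s_d\,f,\,f)$. The class of $x_{n+1}$ is non-zero of degree $(g_{n+1},1)$. So $g_{n+1}$ is of the form $s_1\cdots s_d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:FC}}\label{subsec:proof}
\ref{it:FC-a} Suppose that $g\in S$ has infinitely many conjugates in $G$. They belong to $S$, and by Lemma \ref{lem:lattice} their images form an infinite $G$-orbit $O$ in $\Lambda$. The largest integer $d$ such that $v\in d\Lambda$ is the same for all $v\in O$. Hence different elements of $O$ span different rays in $\Lambda\ot\mathbb R$.

Choose distinct $v_1,v_2,\ldots\in O$ whose rays converge to the ray of a vector $e\neq0$. Take linear coordinates $\xi,\eta_1,\dots,\eta_r$ with $\xi(e)=1$ and $\eta_i(e)=0$. For large $n$ we have $\xi(v_n)>0$, and the numbers $\eta_i(v_n)/\xi(v_n)$ tend to $0$. They vanish simultaneously for at most one such $n$. Passing to a subsequence, we find $\eta\in\{\pm\eta_i\}$ such that
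\begin{align*}
\xi(v_n)&>0, & \frac{\eta(v_n)}{\xi(v_n)}&>\frac{\eta(v_{n+1})}{\xi(v_{n+1})} && \text{for all } n.
\end{align*}
On any non-empty sum of elements of $\{v_1,\dots,v_n\}$, repetitions allowed, the ratio $\eta/\xi$ is at least $\eta(v_n)/\xi(v_n)$. So $v_{n+1}$ is not such a sum. Since $N$ acts trivially on $\Lambda$, this contradicts Lemma \ref{lem:chain}. Thus $S\subset\FC(G)$.

\ref{it:FC-b} By Theorem \ref{thm:montgomery}, $H$ is graded by $G/N$. The map that sends $h\in H_{(1)}g$ to $\varepsilon(h)\,gN$ is a surjective algebra map $H\to\ku[G/N]$. Now use \ref{it:FC-a}.

\ref{it:FC-c} Here $N$ is trivial. So $H_{(1)}$ is connected and $H=\bigoplus_{g\in G}H_{(1)}g$ is a smash product. \qed

\begin{example}
Every abelian normal subgroup $N_0$ of $G$ contained in $\FC(G)$ occurs as $N$; in particular $N$ need not be central. Let $C$ be a finite union of conjugacy classes that generates $N_0$, and let $V=\ku C$, with $G$ acting by conjugation. The braiding of $V$ is the flip, so $\toba(V)$ is a polynomial ring in finitely many variables and $\toba(V)\#\ku G$ is Noetherian.
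\end{example}

\section{The Dixmier-Moeglin equivalence}\label{sec:DME}

We assume now that $\car\ku=0$. The case of group algebras is due to \cite{BBS}, after the example in \cite{Lo}. We recall the standard argument for the form of it that we need.

\begin{lemma}\label{lem:ICC}
Let $Q$ be a non-trivial polycyclic-by-finite group such that $\FC(Q)$ is trivial. Then the zero ideal of $\ku Q$ is prime and rational, but not locally closed.
\end{lemma}

\begin{proof}
Let $a,b\in\ku Q$ be non-zero, with supports in a finite set $\Sigma$. Given distinct pairs $(s,t),(s',t')\in\Sigma^2$, the set of $x\in Q$ with $sxt=s'xt'$ is either empty or a coset of the centralizer of $s'^{-1}s\ne1$. This centralizer has infinite index. By B.~H.~Neumann's lemma, finitely many such cosets do not cover $Q$. So there is $x\in Q$ such that the products $sxt$ are all distinct. Then $axb\ne0$, and $\ku Q$ is prime.

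If moreover $a$ is regular and $a^{-1}b$ is central in the quotient ring, then $axb=bxa$. Comparing coefficients we get $a\ot b=b\ot a$, so $a^{-1}b\in\ku$. Thus $0$ is rational.

Finally, $Q$ is infinite and residually finite. So $0$ is the intersection of the kernels of the maps from $\ku Q$ to the group algebras of the finite quotients of $Q$. These kernels are non-zero, and each is an intersection of maximal ideals by Maschke's theorem. Hence $0$ is not locally closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DME}]
Define normal subgroups $\Phi_i$ of $G$ by $\Phi_0=1$ and $\Phi_{i+1}/\Phi_i=\FC(G/\Phi_i)$. By the maximal condition the chain stabilizes at some $\Phi_n$, $n\ge1$. Then $Q=G/\Phi_n$ has trivial $\FC(Q)$.

Each $\Phi_{i+1}/\Phi_i$ is finitely generated, so its centralizer in $G$ has finite index. If $\Phi_n$ were equal to $G$, the intersection of these centralizers would be a nilpotent subgroup of finite index. Hence $Q$ is non-trivial.

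By Theorem \ref{thm:FC} \ref{it:FC-b} there is a surjective algebra map $H\to\ku Q$. By Lemma \ref{lem:ICC}, its kernel is a rational prime ideal that is not locally closed.
\end{proof}

\section{What remains open}\label{sec:open}

If $G(H)$ is polycyclic-by-finite but not nilpotent-by-finite, then Conjecture \ref{conj:BS} holds for $H$: by Theorem \ref{thm:DME} and Gromov's theorem, all three conditions fail. Our results do not decide \ref{it:GK} or \ref{it:DME} when $G(H)$ is nilpotent-by-finite. Even for the trivial group, \ref{it:nil}$\Rightarrow$\ref{it:GK} contains the conjecture of \cite{SW}.

Propositions \ref{prop:noeth}, \ref{prop:nilpotent} and \ref{prop:affine} and Lemma \ref{lem:chain} hold for arbitrary groups. The hypothesis on $G(H)$ is used to find a nilpotent pair or an affine pair when $N$ is not finite-by-abelian.

\begin{question}
Does Theorem \ref{thm:FC} hold for every Noetherian pointed Hopf algebra?
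\end{question}

A positive answer would reduce \ref{it:DME}$\Rightarrow$\ref{it:nil} to the case of group algebras, with no hypothesis on $G(H)$.

\end{document}
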